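\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\OO{\mathcal O}
\def\coker{\operatorname{coker}}

\begin{document}

\title[The relative Bruce-Roberts number via division of forms]{The relative Bruce-Roberts number on a hypersurface via division of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula $\mu_{BR}^{-}(f,X)=\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0)$ of Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella for a function on an isolated hypersurface singularity. The theorems of Buchsbaum and Rim used in the earlier proofs are replaced by a short induction on the degree of a differential form. Only the L\^e-Greuel formula and basic properties of regular sequences are assumed. The same argument gives $\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^{-}(f,X)$.
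\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^n,0)$, $n\ge2$, be an isolated hypersurface singularity (IHS), with ideal $I_X=\langle\phi\rangle$ in the ring $\OO_n$ of holomorphic function germs. Inside the module $\Theta_n$ of germs of vector fields, those tangent to $X$ form the submodule
\[
\Theta_X=\{\xi\in\Theta_n\ |\ d\phi(\xi)\in I_X\}.
\]
To a germ $f\colon(\C^n,0)\to(\C,0)$, Bruce and Roberts \cite{BrRo} attached the invariants
\[
\mu_{BR}(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)},\qquad
\mu_{BR}^-(f,X)=\dim_\C\frac{\OO_n}{df(\Theta_X)+I_X},
\]
now known as its Bruce-Roberts number and its relative Bruce-Roberts number.

Both can be expressed through Milnor numbers $\mu$ and the Tjurina number $\tau(X,0)=\dim_\C\OO_n/(J\phi+I_X)$, where $J\phi$ is the Jacobian ideal. When $\mu_{BR}(f,X)$ is finite, the equality
\begin{equation}\label{absolute}
\mu_{BR}(f,X)=\mu(f)+\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0)
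\end{equation}
is due to Kourliouros \cite{Ko} and, independently, to the authors of \cite{NOLT}. The main theorem of Lima-Pereira, Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella in \cite{LNOT1} assumes only that $\mu_{BR}^-(f,X)$ is finite, so that $f$ may have non-isolated critical points in $\C^n$. It says that $(\phi,f)$ then defines an isolated complete intersection singularity (ICIS) and that
\begin{equation}\label{relative}
\mu_{BR}^-(f,X)=\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0).
\end{equation}

In all these papers, and also here, the Milnor numbers enter through the L\^e-Greuel formula \cite{Gr,Le}: if $\phi$ defines an IHS and $(\phi,f)$ defines an ICIS, then
\begin{equation}\label{legreuel}
\dim_\C\frac{\OO_n}{J(f,\phi)+I_X}=\mu(f^{-1}(0)\cap X,0)+\mu(X,0).
\end{equation}
Here $J(f,\phi)$ is the ideal of $2\times2$ minors of the Jacobian matrix of $(f,\phi)$. For $n=2$ the Milnor number of the fibre is, as usual, $\dim_\C\OO_2/\langle\phi,f\rangle-1$. The problem is therefore to show that
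\begin{equation}\label{gap}
\dim_\C\frac{df(\Theta_X)+I_X}{J(f,\phi)+I_X}=\tau(X,0).
\end{equation}

The proof of \eqref{gap} in \cite{LNOT1} uses that $\phi$ is regular on the determinantal ring $\OO_n/J(f,\phi)$, that the cokernel of the Jacobian matrix is Cohen-Macaulay \cite{BuRi}, and an argument with associated primes. The shortest earlier proof we know is that of \cite[Theorem 2.2]{LNOT2}, which also covers complete intersections of higher codimension, not considered here. It turns \eqref{gap} into an equivalent equality of lengths, and obtains the latter from the theory of parameter matrices of Buchsbaum and Rim (see Remark \ref{comparison}). The extensions to $1$-forms in \cite{BFL,LNOT3} follow these two methods, and a general framework for the exact sequences involved is developed in \cite{BKR}. The proof of \eqref{absolute} in \cite{Ko} passes from vector fields to differential forms, as we do, and then applies Greuel's results on torsion differentials.

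In Section 2 we prove \eqref{gap}, and hence \eqref{relative}, with none of these tools. The only commutative algebra we quote is the following (see \cite[\S\S16--17]{Ma}):
\begin{enumerate}
\item[(a)] in $\OO_n$ and in $\OO_X=\OO_n/I_X$, every system of parameters is a regular sequence;
\item[(b)] the relations among the terms of a regular sequence $a_1,\dots,a_n$ are generated by the trivial ones, $a_ie_j-a_je_i$.
\end{enumerate}
The use of trivial vector fields comes from \cite{NOLT,LNOT1}. Our contribution is to derive the hard step, that a tangent vector field which annihilates $f|_X$ is trivial, from a division lemma with a direct proof of a few lines. That lemma is symmetric in $d\phi$ and $df$, and in Section 3 we read it with the roles exchanged to obtain \eqref{absolute}.

\section{The Formula for the Relative Bruce-Roberts Number}

We write $\partial_i=\partial/\partial x_i$ and $g_i=\partial_ig$ for $g\in\OO_n$. Let $H_g\subset\Theta_n$ be the submodule generated by the fields $g_i\partial_j-g_j\partial_i$. Then $dg(H_g)=0$ and $df(H_\phi)=J(f,\phi)$. The \emph{trivial} vector fields are the elements of $\Theta_X^T=H_\phi+\phi\Theta_n\subset\Theta_X$. The two ideals in \eqref{gap} are
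\[
D=df(\Theta_X)+I_X,\qquad K=J(f,\phi)+I_X=df(\Theta_X^T)+I_X.
\]

For any $\xi=\sum_j\xi^j\partial_j\in\Theta_n$ and any $i$ we have
\begin{equation}\label{identity}
\phi_i\,\xi=d\phi(\xi)\,\partial_i+\sum_j\xi^j(\phi_i\partial_j-\phi_j\partial_i).
\end{equation}
Note also that $\ker d\phi=H_\phi$. This follows from \eqref{identity} if some $\phi_i$ is a unit. Otherwise $\phi_1,\dots,\phi_n$ is a system of parameters of $\OO_n$, and it follows from (a) and (b).

\begin{lem}\label{finite}
If $\mu_{BR}^-(f,X)<\infty$, then $K$ has finite colength and $(\phi,f)$ defines an ICIS.
\end{lem}

\begin{proof}
By \eqref{identity}, $J\phi\cdot\Theta_X\subset\Theta_X^T$, hence $J\phi\cdot D\subset K$. Both $J\phi$ and $D$ contain a power of the maximal ideal, so $K$ does too. Thus $(\phi,f)$ is a submersion at every point of $X\setminus\{0\}$ near $0$. Its zero set is then smooth of codimension $2$ away from the origin, and so it is an ICIS.
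\end{proof}

We come to the division lemma. Its statement is a weak form of a known complement to the de Rham-Saito lemma \cite{dR,Sa}, see \cite[Section 2]{AS} and \cite{Ja}, and induction along a regular sequence is the classical method for such results. Contracting with a vector in the kernel of one of the two forms lets us prove it from scratch.

A \emph{$q$-form} over a commutative ring $R$ is an element of $\bigwedge^q(R^n)^*$. The contraction $\iota_v$ with a vector $v\in R^n$ satisfies
\begin{equation}\label{leibniz}
\iota_v(\alpha\wedge\omega)=\alpha(v)\,\omega-\alpha\wedge\iota_v\omega
\end{equation}
for every $1$-form $\alpha$ and every form $\omega$.

\begin{lem}\label{division}
Let $\alpha=(a_1,\dots,a_n)$ and $\beta=(b_1,\dots,b_n)$ be $1$-forms over $R$. Suppose that the ideal generated by the minors $a_ib_j-a_jb_i$ contains a regular sequence $c_1,\dots,c_q$, with $q\ge1$. If $\omega$ is a $q$-form with
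\[
\alpha\wedge\omega=\beta\wedge\omega=0,
\]
then $\omega=\alpha\wedge\gamma$ for some $(q-1)$-form $\gamma$.
\end{lem}

\begin{proof}
Write $c_1=\sum r_{ij}(a_ib_j-a_jb_i)$ and put $v=\sum r_{ij}(b_je_i-b_ie_j)$, where $e_1,\dots,e_n$ is the standard basis. Then $\alpha(v)=c_1$ and $\beta(v)=0$. By \eqref{leibniz}, the $(q-1)$-form $\eta=\iota_v\omega$ satisfies
\[
\alpha\wedge\eta=c_1\omega,\qquad\beta\wedge\eta=0.
\]

If $q=1$, then $\eta\in R$ is annihilated by all the $b_i$, hence by $c_1$. Since $c_1$ is not a zero divisor, $\eta=0$ and then $\omega=0$.

If $q>1$, then over $R/\langle c_1\rangle$ the form $\eta$ satisfies the hypotheses of the lemma, with the regular sequence $c_2,\dots,c_q$. By induction, $\eta=\alpha\wedge\delta+c_1\gamma$ for some forms $\delta,\gamma$ over $R$. Hence $c_1\omega=\alpha\wedge\eta=c_1\,\alpha\wedge\gamma$, and we cancel $c_1$.
\end{proof}

In degree $n-1$ this is a statement about vector fields.

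\begin{prop}\label{trivial}
Suppose that $\mu_{BR}^-(f,X)<\infty$. If $\xi\in\Theta_X$ and $df(\xi)\in I_X$, then $\xi\in H_g+\phi\Theta_n$, both for $g=\phi$ and for $g=f$.
\end{prop}

\begin{proof}
Let $\Omega=dx_1\wedge\dots\wedge dx_n$. The map $\zeta\mapsto\iota_\zeta\Omega$ is an isomorphism from $\Theta_n$ onto the module of $(n-1)$-forms over $\OO_n$, and \eqref{leibniz} gives
\[
dg\wedge\iota_\zeta\Omega=dg(\zeta)\,\Omega,\qquad
dg\wedge\iota_{\partial_i}\iota_{\partial_j}\Omega=\iota_{g_i\partial_j-g_j\partial_i}\Omega.
\]
By the second equality, $H_g$ corresponds to the $(n-1)$-forms divisible by $dg$. By the first, $\omega=\iota_\xi\Omega$ satisfies $d\phi\wedge\omega=df\wedge\omega=0$ over $\OO_X$.

By Lemma \ref{finite}, $J(f,\phi)\OO_X$ contains a power of the maximal ideal. So it contains a system of parameters of $\OO_X$, which by (a) is a regular sequence of length $n-1$. Apply Lemma \ref{division} with $R=\OO_X$, $q=n-1$ and $(\alpha,\beta)=(d\phi,df)$ or $(df,d\phi)$. It shows that $\omega$ is divisible by $dg$ modulo $\phi$, that is, $\xi\in H_g+\phi\Theta_n$.
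\end{proof}

We can now prove the main theorem of \cite{LNOT1}.

\begin{thm}\label{main}
Let $\phi\colon(\C^n,0)\to(\C,0)$ define an IHS $(X,0)$. For every germ $f\colon(\C^n,0)\to(\C,0)$ with $\mu_{BR}^-(f,X)<\infty$, the pair $(\phi,f)$ defines an ICIS and
\[
\mu_{BR}^-(f,X)=\mu(f^{-1}(0)\cap X,0)+\mu(X,0)-\tau(X,0).
\]
\end{thm}

\begin{proof}
The first assertion is in Lemma \ref{finite}. For the second, consider the two epimorphisms
\[
\frac DK\ \stackrel{E}{\longleftarrow}\ \Theta_X\ \stackrel{L}{\longrightarrow}\ \frac{J\phi:\phi}{J\phi},
\qquad E(\xi)=[df(\xi)],\quad L(\xi)=[d\phi(\xi)/\phi].
\]
Both vanish on $\Theta_X^T=H_\phi+\phi\Theta_n$, and we claim that this is the kernel of each.

If $E(\xi)=0$, there is $\eta\in H_\phi$ with $df(\xi-\eta)\in I_X$. Proposition \ref{trivial}, with $g=\phi$, gives $\xi-\eta\in\Theta_X^T$, so $\xi\in\Theta_X^T$. If $L(\xi)=0$, then $d\phi(\xi)=\phi\,d\phi(\zeta)$ for some $\zeta\in\Theta_n$. Thus $\xi-\phi\zeta\in\ker d\phi=H_\phi$, and again $\xi\in\Theta_X^T$.

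It follows that $D/K\cong(J\phi:\phi)/J\phi$. The latter is the kernel of multiplication by $\phi$ on the finite-dimensional space $\OO_n/J\phi$. Its dimension equals that of the cokernel, which is $\tau(X,0)$. Therefore
\[
\mu_{BR}^-(f,X)=\dim_\C\frac{\OO_n}{K}-\dim_\C\frac DK=\dim_\C\frac{\OO_n}{K}-\tau(X,0),
\]
and \eqref{legreuel} finishes the proof.
\end{proof}

\begin{remark}\label{comparison}
The computation of $\ker L$ is that of \cite[Lemma 3.1]{NOLT}, and the resulting equality $\dim_\C\Theta_X/\Theta_X^T=\tau(X,0)$ is known \cite{NOLT,Ta}. It is for $\ker E$ that \cite{LNOT1} needs the results of \cite{BuRi}. The proof in \cite{LNOT2} uses instead the exact sequence
\[
0\longrightarrow\frac DK\longrightarrow\frac{\OO_n}{K}\longrightarrow\coker A\longrightarrow\frac{\OO_n}{J\phi+I_X}\longrightarrow0,
\]
where $A\colon\OO_X^n\to\OO_X^2$ is the Jacobian matrix of $(f,\phi)$, and quotes from \cite{BuRi} that the two middle terms have the same length. By exactness, that statement is equivalent to \eqref{gap}. So the argument above also proves the case of the Buchsbaum-Rim theorem which is quoted there for hypersurfaces.
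\end{remark}

\section{The Case of a Function with Isolated Singularity}

The case $g=f$ of Proposition \ref{trivial} gives the relation between the two Bruce-Roberts numbers found in \cite{LNOT1}.

\begin{cor}
Let $(X,0)$ be an IHS and suppose that $\mu_{BR}(f,X)<\infty$. Then
\[
\mu_{BR}(f,X)=\mu(f)+\mu_{BR}^-(f,X),
\]
and consequently \eqref{absolute} holds.
\end{cor}

\begin{proof}
We have $\mu_{BR}^-(f,X)\le\mu_{BR}(f,X)<\infty$. If $\xi\in\Theta_X$ and $df(\xi)\in I_X$, then $\xi\in H_f+\phi\Theta_n$ by Proposition \ref{trivial}, so $df(\xi)\in\phi\,Jf$. Conversely, $\phi\,Jf=df(\phi\Theta_n)\subset df(\Theta_X)\cap I_X$. Hence
\[
\frac{df(\Theta_X)+I_X}{df(\Theta_X)}\cong\frac{I_X}{df(\Theta_X)\cap I_X}=\frac{\phi\,\OO_n}{\phi\,Jf}\cong\frac{\OO_n}{Jf}.
\]
The first term has dimension $\mu_{BR}(f,X)-\mu_{BR}^-(f,X)$ and the last has dimension $\mu(f)$. Formula \eqref{absolute} now follows from Theorem \ref{main}.
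\end{proof}

\end{document}
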